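\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\title{Short Proofs for Frame Measure Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\qed}{\mbox{$\Box$}}
\newcommand{\pf}{{\it Proof: }}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\rs}{X^{\R}}
\newcommand{\fc}{{\mathcal F}}
\newcommand{\gc}{{\mathcal G}}
\newcommand{\tf}{{\tilde f}}
\newcommand{\xv}{{\mathbf x}}
\newcommand{\yv}{{\mathbf y}}
\newcommand{\zv}{{\mathbf z}}
\newcommand{\iv}{{\mathbf i}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\plim}{\mathop{p\mbox{\rm -lim}}}
\newcommand{\vol}{\mathop{\rm vol}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

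\begin{document}
\maketitle

\begin{abstract}
Balan and Landau compare infinite frames by means of {\it frame measure
functions}. Their theory has two main results: the ultrafilter measure
function is contained in every other one and is the only minimal one, and
every frame measure function is additive on superframes of {\it
non-expansive} frames. We give short, self-contained proofs of both in full
generality. The first follows from the finite intersection property. The
second follows from the fact that any dual frame, canonical or not, computes
the measure of a non-expansive frame. Neither the Stone--Weierstrass theorem
nor $C^*$ algebra theory is needed. The same method gives their density
theorem for Gabor superframes with one hypothesis removed.
\end{abstract}

\section{Introduction}

A countable family $\fc=\{f_i\}_{i\in I}$ in a Hilbert space $H$ is called a
{\em frame} for $H$, with {\em bounds} $0<A\le B$, when
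\begin{equation}\label{e:frame}
A\norm{f}^2\le\sum_{i\in I}|\ip{f}{f_i}|^2\le B\norm{f}^2
\qquad\mbox{for every } f\in H.
\end{equation}
The notion goes back to Duffin and Schaeffer \cite{DS}; the basic theory can
be found in \cite{Gr}. A frame may have many more elements than are needed to
span $H$. Balan, Casazza, Heil and Landau \cite{BCHL} measured this surplus by
averaging the numbers $\ip{f_i}{\tf_i}$, where $\{\tf_i\}$ is the canonical
dual frame. Balan and Landau \cite{BL} then gave axioms for such a
measurement. They call a map satisfying the axioms a {\em frame measure
function}. Their principal example, $\mu$, takes the limits of the averages
along free ultrafilters. For later work that interprets $1/\mu$ as redundancy,
see \cite{BvV}.

The theory in \cite{BL} has two main theorems, which are independent of each
other. We reprove both. (Statement numbers refer to the arXiv versions of the
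papers cited.)

\begin{itemize}
\item {\it Universality} \cite[Theorems 5.22 and 6.17, Corollaries 5.24 and
6.18]{BL}. Every measure function contains a copy of $\mu$. Every minimal
measure function is topologically equivalent to $\mu^0$, which is obtained
from $\mu$ by identifying the ultrafilters it cannot distinguish.
\item {\it Additivity} \cite[Theorem 7.14 and Corollary 7.15]{BL}. Over a
uniform metric index set, if $\fc_1,\dots,\fc_L$ are non-expansive and form a
superframe, then $\fc_1\oplus\cdots\oplus\fc_L$ is non-expansive and its
measure is the sum of their measures.
\end{itemize}

The only earlier proofs known to us are the original ones. For universality,
\cite{BL} first uses compactness to find a point at which a certain class of
functions attain their maxima, and then treats all other functions by
truncation. The topological statement takes a second argument: a minimal
measure function is shown to preserve lattice operations, the lattice
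Stone--Weierstrass theorem shows that its range is dense, and Urysohn's lemma
then gives continuity. We use zeros in place of maxima, which finds the point
in one step. We then place the domains of all measure functions in a single
product space. There the required map is an inclusion, so its continuity
needs no proof.

For additivity, \cite{BL} extends the measure function to a trace on a $C^*$
algebra. It invokes a characterization of superframes by the ranges of their
analysis operators, and builds a partial isometry between two projections by
polar decomposition. Holomorphic functional calculus keeps the partial
isometry inside the algebra, and induction passes from two frames to $L$. We
replace these steps by the following observation. The components of the
canonical dual of a superframe are duals of its summands, and {\em all duals
of a non-expansive frame have the same averages in the limit}. The proof of
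this fact sums one matrix by rows and by columns.

The techniques have precedents. The use of zero sets is the classical way to
show that a homomorphism on a ring of continuous functions is a point
evaluation \cite{GJ}, and universality is a relative of Holszty\'nski's
theorem on isometric embeddings \cite{Ho,AF}. Exchanging two sums and
estimating the terms that cross a boundary is the method of
\cite[Theorem 3.4]{BCHL}, of the trace lemma \cite[Lemma 7.13]{BL}, and of
\cite{MR}. We use the feature that only one of the two factors has to be
localized, which is familiar from amenable traces \cite{AL}. The closest
precedent for our proof of additivity is
\cite[Proposition 2.6]{GL}. There Gr\"ochenig and Lyubarskii, adapting an
argument of Janssen, split the canonical dual window of a lattice Gabor
superframe and evaluate each component by the Wexler--Raz relations. Our Lemma
\ref{l:dual} takes the place of those relations when there is no lattice.
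None of these results is assumed below.

Section \ref{s:prelim} collects the definitions. Universality is proved in
Section \ref{s:univ} and additivity in Section \ref{s:add}; either section
can be read without the other. Section \ref{s:gabor}, which the main theorems
do not depend on, treats Gabor superframes. The Appendix states the standard
facts about ultrafilters that we use.

\section{Notation and Preliminaries}\label{s:prelim}

\subsection{Basic notation}

The countable index set $I$ comes with nonempty finite subsets
$I_1\subset I_2\subset\cdots$ whose union is $I$. We write
$\iv=(|I_1|,|I_2|,\dots)$. For a real sequence $\xv=(x_1,x_2,\dots)$ we write
$|\xv|=(|x_1|,|x_2|,\dots)$. By convention $I_0=\emptyset$ and $x_0=0$. The
standard basis of $l^2(I)$ is $\{\delta_i\}$, and $C(W)$ is the space of real
continuous functions on $W$.

\subsection{Frames}

When no space is named, a frame is a frame for its closed span $H$. Let
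$\fc=\{f_i\}_{i\in I}$ have bounds $A,B$ and analysis operator
$Tf=\{\ip{f}{f_i}\}_{i\in I}$. Then $S=T^*T$ satisfies $A\le S\le B$ on $H$.
The {\em canonical dual} is $\tf_i=S^{-1}f_i$. The {\em Gram projection}
$P=TS^{-1}T^*$ is the orthogonal projection onto the range of $T$. From this
formula,
\begin{equation}\label{e:gram}
\ip{P\delta_i}{\delta_j}=\ip{f_i}{\tf_j},\qquad AP\le TT^*\le BP .
\end{equation}
In particular $0\le\ip{f_i}{\tf_i}\le1$. The sequence $b(\fc)$ is defined by
\[ b_n(\fc)=\sum_{i\in I_n}\ip{f_i}{\tf_i}. \]

A family has {\em Bessel bound} $B$ if it satisfies the upper inequality in
(\ref{e:frame}); its elements then have norm at most $\sqrt B$. A {\em dual}
of $\fc$ is a family $\{h_i\}_{i\in I}$ in $H$ that has a Bessel bound and
satisfies $f=\sum_i\ip{f}{h_i}f_i$ for all $f\in H$. The canonical dual is an
example.

\subsection{Sequence and frame measure functions}

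The definitions here are those of \cite{BL}. Let $X$ be the set of sequences
with $0\le x_n-x_{n-1}\le|I_n\setminus I_{n-1}|$ for all $n\ge1$. It contains
$\iv$ and every $b(\fc)$. Put $X^+=\{c\xv:c\ge0,\ \xv\in X\}$ and
$\rs=X^+-X^+$. A real sequence lies in $\rs$ exactly when, for some $c>0$,
\[ |x_n-x_{n-1}|\le c\,|I_n\setminus I_{n-1}|\qquad\mbox{for all }n\ge1. \]
Necessity is clear, and for sufficiency write $\xv=(\xv+c\iv)-c\iv$. Thus
$\rs$ is a vector space, and for $\xv\in\rs$ the ratios $x_n/|I_n|$ are
bounded. By the triangle inequality, $\xv\in\rs$ implies $|\xv|\in\rs$.

\begin{Definition}\label{d:measure}
Let $W$ be a compact Hausdorff space. A linear map $m:\rs\to C(W)$ is a
{\em sequence measure function} if
\begin{enumerate}
\item[(a)] for $\xv,\yv\in\rs$, $m(\xv)=m(\yv)$ exactly when
$x_n-y_n=o(|I_n|)$;
\item[(b)] for $\xv,\yv\in X^+$, $m(\xv)\le m(\yv)$ exactly when
$\liminf_n\,(y_n-x_n)/|I_n|\ge0$;
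\item[(c)] $m(\iv)=1$.
\end{enumerate}
It is {\em separable} if the functions $m(\xv)$ separate the points of $W$.
It is {\em minimal} if it is separable and there is no compact
$V\subsetneq W$ for which $\xv\mapsto m(\xv)|_V$ is a sequence measure
function.

A {\em frame measure function} is a map $\fc\mapsto m(\fc):=m(b(\fc))$, where
$m$ is a sequence measure function. It is called separable or minimal when $m$
is.
\end{Definition}

Let $\N^*$ be the compact space of free ultrafilters on $\N$. The {\em
ultrafilter measure function} $\mu:\rs\to C(\N^*)$ is
\[ \mu(\xv)(p)=\plim_n\frac{x_n}{|I_n|}. \]
The values of $\mu(\xv)$ are the accumulation points of $x_n/|I_n|$ (see the
Appendix), so (a)--(c) hold.

Given $m$, let $W^0$ be the quotient space of $W$ in which two points are
identified if no $m(\xv)$ distinguishes them. Let $m^0(\xv)$ be the function
that $m(\xv)$ induces on $W^0$. For separable $m$ we have $W^0=W$ and $m^0=m$.
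For $m=\mu$ the notation is $\N^0$ and $\mu^0$.

\section{Universality of the ultrafilter measure function}\label{s:univ}

We prove the algebraic and the topological statements together, for
sequences. The statements for frames are a special case.

\begin{Theorem}[Universality]\label{t:univ}
Let $m:\rs\to C(W)$ be a sequence measure function.
\begin{enumerate}
\item For each $p\in\N^*$ there is $w_p\in W$ such that
$m(\xv)(w_p)=\mu(\xv)(p)$ for all $\xv\in\rs$.
\item There is a homeomorphism $\varphi$ of $\N^0$ onto a compact subset of
$W^0$ such that $m^0(\xv)\circ\varphi=\mu^0(\xv)$ for all $\xv\in\rs$.
\item If $m$ is separable, then it is minimal if and only if
$\varphi(\N^0)=W$. Thus $\mu^0$ is minimal, and up to homeomorphism it is the
only minimal sequence measure function.
\end{enumerate}
\end{Theorem}

{\it Proof of 1.} Let $\xv\in\rs$ and $c\in\R$. Write $\xv-c\iv$ as a
difference of two elements of $X^+$. Then (b) and (c) show that $m(\xv)\ge c$
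on $W$ exactly when $\liminf_n x_n/|I_n|\ge c$. Hence $W$ is nonempty and
\begin{equation}\label{e:min}
\min_W m(\xv)=\liminf_n\frac{x_n}{|I_n|}.
\end{equation}

Let $Y=\{\yv\in\rs:\mu(\yv)(p)=0\}$. Given $\yv^1,\dots,\yv^k\in Y$, put
\[ \zv=|\yv^1|+\cdots+|\yv^k|\in\rs . \]
The numbers $z_n/|I_n|$ are nonnegative and tend to $0$ along $p$, so their
lower limit is $0$. By (\ref{e:min}), $m(\zv)(w)=0$ for some $w\in W$. The
sequences $\zv\pm\yv^j$ are nonnegative, so (\ref{e:min}) also gives
$|m(\yv^j)(w)|\le m(\zv)(w)=0$ for each $j$.

Thus any finitely many of the functions $m(\yv)$, $\yv\in Y$, have a common
zero. Since $W$ is compact, all of them have a common zero $w_p$. For
$\xv\in\rs$, the choice $\yv=\xv-\mu(\xv)(p)\,\iv$ gives
$m(\xv)(w_p)=\mu(\xv)(p)$.

\medskip
{\it Proof of 2.} Let $\Pi$ be the product of copies of $\R$ indexed by
$\rs$. The map $w\mapsto(m(\xv)(w))_{\xv\in\rs}$ induces a continuous
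injection of the compact space $W^0$ into the Hausdorff space $\Pi$. Such an
injection is a homeomorphism onto its image. We may therefore regard $W^0$,
and likewise $\N^0$, as compact subsets of $\Pi$. Both $m^0(\xv)$ and
$\mu^0(\xv)$ are then restrictions of the coordinate function with index
$\xv$. Part 1 says that $\N^0\subset W^0$. Let $\varphi$ be the inclusion.

\medskip
{\it Proof of 3.} Now $\N^0\subset W\subset\Pi$. The restriction of $m$ to
$\N^0$ is $\mu^0$. This is a sequence measure function, because $\mu^0(\xv)$
and $\mu(\xv)$ take the same values. So if $m$ is minimal, then $W=\N^0$.
Conversely, suppose the restriction of $m$ to a compact $V\subset W$ is a
sequence measure function. Part 1, applied to this restriction, gives
$\N^0\subset V$. So if $W=\N^0$, then $V=W$. \qed

\medskip
Taking $\xv=b(\fc)$ gives the result for frames.

\begin{Corollary}
Let $m$ be a frame measure function with values in $C(W)$. For each
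$p\in\N^*$ there is $w_p\in W$ such that $m(\fc)(w_p)=\mu(\fc)(p)$ for every
frame $\fc$ indexed by $I$. If $m$ is minimal, there is a homeomorphism
$\varphi$ of $\N^0$ onto $W$ such that $m(\fc)\circ\varphi=\mu^0(\fc)$ for
every such $\fc$.
\end{Corollary}

\section{Additivity on superframes}\label{s:add}

After recalling the setting of \cite[Section 7]{BL}, we prove two lemmas on
dual frames and deduce the theorem from them.

\subsection{Superframes and non-expansive frames}

Let $\fc_k=\{f^k_i\}_{i\in I}$ be a frame for $H_k$, $1\le k\le L$. These
frames form a {\em superframe} if
\[ \fc_1\oplus\cdots\oplus\fc_L=\{f_i^1\oplus\cdots\oplus f_i^L\}_{i\in I} \]
is a frame for $H_1\oplus\cdots\oplus H_L$.

Let $d$ be a {\em quasi-distance} on $I$, that is, a metric except that
distinct points may be at distance $0$. Put
\[ B_R(i)=\{j\in I:d(i,j)\le R\},\qquad
\partial_RI_n=\{i\in I_n:B_R(i)\not\subset I_n\}. \]
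For a bounded operator $U$ on $l^2(I)$ put
\[ t_R(U)=\sup_{i\in I}\Big(\sum_{j\notin B_R(i)}
|\ip{U\delta_i}{\delta_j}|^2\Big)^{1/2},\qquad
t(U)=\lim_{R\to\infty}t_R(U). \]
The $t_R$ are seminorms that decrease with $R$. Hence $t$ is a seminorm, with
$t(U)\le\norm U$ and $t(1)=0$.

\begin{Definition}
We call $(I,d,(I_n)_n)$ a {\em uniform metric index set} if for every $R>0$
\[ N_R:=\sup_{i\in I}|B_R(i)|<\infty\qquad\mbox{and}\qquad
|\partial_RI_n|=o(|I_n|). \]
A frame is {\em non-expansive} if its Gram projection satisfies $t(P)=0$.
\end{Definition}

\subsection{Dual frames}

\begin{Lemma}\label{l:split}
Let $\fc_1,\dots,\fc_L$ form a superframe. Write the canonical dual of
$\fc=\fc_1\oplus\cdots\oplus\fc_L$ as
$\tf_i=h_i^1\oplus\cdots\oplus h_i^L$. Then $\{h_i^k\}_{i\in I}$ is a dual of
$\fc_k$ for each $k$, and
\begin{equation}\label{e:split}
b_n(\fc)=\sum_{k=1}^L\ \sum_{i\in I_n}\ip{f_i^k}{h_i^k}.
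\end{equation}
\end{Lemma}

\pf View $f\in H_k$ as a vector of the direct sum. Then
$\ip{f}{\tf_i}=\ip{f}{h_i^k}$, so $\{h_i^k\}$ has a Bessel bound. The $k$-th
component of $f=\sum_i\ip{f}{\tf_i}f_i$ reads $f=\sum_i\ip{f}{h_i^k}f_i^k$.
Equation (\ref{e:split}) follows from the definition of the inner product in
a direct sum. \qed

\medskip
The duals in (\ref{e:split}) need not be the canonical ones. For
non-expansive frames this does not affect the averages.

\begin{Lemma}\label{l:dual}
Let $\fc=\{f_i\}_{i\in I}$ be a non-expansive frame over a uniform metric
index set, and let $\{h_i\}_{i\in I}$ be any dual of $\fc$. Then
\[ \sum_{i\in I_n}\ip{f_i}{h_i}=b_n(\fc)+o(|I_n|). \]
\end{Lemma}

\pf Put $K(i,j)=\ip{f_i}{\tf_j}\ip{f_j}{h_i}$. The two expansions
$f_i=\sum_j\ip{f_i}{\tf_j}f_j$ and $f_i=\sum_j\ip{f_i}{h_j}f_j$ give,
respectively,
\[ \sum_{j\in I}K(i,j)=\ip{f_i}{h_i},\qquad
\sum_{j\in I}K(j,i)=\ip{f_i}{\tf_i}. \]
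Subtract, and sum over $i\in I_n$. The terms with $j\in I_n$ cancel, leaving
\[ \sum_{i\in I_n}\ip{f_i}{h_i}-b_n(\fc)
=\sum_{i\in I_n}\ \sum_{j\notin I_n}\big(K(i,j)-K(j,i)\big). \]
Let $B$ be a Bessel bound for both $\{f_i\}$ and $\{h_i\}$. Every row and
every column of the matrix $(\ip{f_j}{h_i})$ has $l^2$ norm at most $B$.
Also $|\ip{f_i}{\tf_j}|=|\ip{f_j}{\tf_i}|=|\ip{P\delta_i}{\delta_j}|$ by
(\ref{e:gram}). By Cauchy--Schwarz, the inner sum has modulus at most
\[ 2B\Big(\sum_{j\notin I_n}|\ip{P\delta_i}{\delta_j}|^2\Big)^{1/2}. \]
This is at most $2B$ for every $i$, and at most $2B\,t_R(P)$ when
$B_R(i)\subset I_n$. Therefore
\[ \frac1{|I_n|}\Big|\sum_{i\in I_n}\ip{f_i}{h_i}-b_n(\fc)\Big|
\le2B\Big(\frac{|\partial_RI_n|}{|I_n|}+t_R(P)\Big). \]
Let $n\to\infty$ and then $R\to\infty$. \qed

\subsection{The additivity theorem}

\begin{Theorem}[Additivity]\label{t:add}
Let $\fc_1,\dots,\fc_L$ be non-expansive frames over a uniform metric index
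set. Suppose they form a superframe, and put
$\fc=\fc_1\oplus\cdots\oplus\fc_L$. Then
\begin{enumerate}
\item $m(\fc)=m(\fc_1)+\cdots+m(\fc_L)$ for every frame measure function $m$;
\item $\fc$ is non-expansive.
\end{enumerate}
\end{Theorem}

{\it Proof of 1.} Apply Lemma \ref{l:dual} to each inner sum in
(\ref{e:split}). This gives $b_n(\fc)=\sum_kb_n(\fc_k)+o(|I_n|)$. Now use
Definition \ref{d:measure}(a) and the linearity of $m$.

\medskip
{\it Proof of 2.} Let $T,T_k$ be the analysis operators and $P,P_k$ the Gram
projections of $\fc,\fc_k$. Since
$T(u_1\oplus\cdots\oplus u_L)=\sum_kT_ku_k$, we have $P_k\le P$ and
$TT^*=\sum_kT_kT_k^*$. Frame bounds $A,B$ for $\fc$ are also frame bounds for
each $\fc_k$, so (\ref{e:gram}) gives $AP\le B\sum_kP_k$. Thus
\[ \alpha P\le G\le P,\qquad\mbox{where }\ G=\frac1L\sum_kP_k,\quad
\alpha=\frac A{BL}. \]
The operator $1-G$ is therefore the identity on $\ker P$, and it maps the
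range of $P$ into itself with norm at most $1-\alpha$. Hence
\begin{equation}\label{e:power}
\norm{(1-G)^n-(1-P)}\le(1-\alpha)^n .
\end{equation}

We have $t(1-G)=0$ by hypothesis. To pass to powers we use a short form of
the product estimate in \cite[Theorem 7.7]{BL}. For bounded operators $U,V$
write
\[ V\delta_i=v+\sum_{l\in B_R(i)}c_l\delta_l,\qquad
\norm v\le t_R(V),\quad|c_l|\le\norm V . \]
Apply $U$, and note that $B_{R'}(l)\subset B_{R+R'}(i)$ for $l\in B_R(i)$.
The triangle inequality gives
\[ t_{R+R'}(UV)\le\norm U\,t_R(V)+N_R\norm V\,t_{R'}(U). \]
Letting $R'\to\infty$ and then $R\to\infty$, we see that $t(U)=t(V)=0$
implies $t(UV)=0$. So $t((1-G)^n)=0$ for all $n$. By (\ref{e:power}),
$t(P)=t(1-P)\le(1-\alpha)^n$ for all $n$, and thus $t(P)=0$. \qed

\section{Application to Gabor Superframes}\label{s:gabor}

In \cite[Section 9]{BL} the Gabor case is deduced from additivity. This
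requires showing that Gabor frames are non-expansive, transferring that
property between index sets, and quoting the measure of a single Gabor frame
from earlier work. With Lemma \ref{l:split} we can instead treat each summand
on its own index set.

For $z=(y,\omega)\in\R^s\times\R^s$ let
$\pi(z)g(x)=e^{2\pi i\ip{\omega}{x}}g(x-y)$. Let $\Lambda$ be a countable
family of points of $\R^{2s}$, counted with multiplicity. The Gabor system
$\gc(g,\Lambda)$ consists of the functions $g_\lambda=c_\lambda\pi(\lambda)g$,
$\lambda\in\Lambda$, where the $c_\lambda$ are arbitrary scalars of modulus
one. Let $Q_n\subset\R^{2s}$ be the closed cube of side $n$ about a fixed
center. For an invertible matrix $M$ put
\[ \Omega_n=MQ_n,\qquad\Lambda_n=\Lambda\cap\Omega_n,\qquad
D(\Lambda;p,M)=\plim_n\frac{|\Lambda_n|}{\vol\Omega_n}. \]
We use the orthogonality relation \cite[Theorem 3.2.1]{Gr}: if
$f,h,\gamma\in L^2(\R^s)$ and $\norm\gamma=1$, then
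\begin{equation}\label{e:moyal}
\int_{\R^{2s}}\ip{f}{\pi(z)\gamma}\ip{\pi(z)\gamma}{h}\,dz=\ip fh .
\end{equation}

The next lemma is the counterpart of Lemma \ref{l:dual}. For the canonical
dual it is due to Balan, Casazza, Heil and Landau (see
\cite[Theorem 9.3]{BL}). The comparison with a continuous frame follows
\cite{MR,CvV,BvV}.

\begin{Lemma}\label{l:gabor}
Let $\gc(g,\Lambda)$ be a frame for $L^2(\R^s)$ and let $\{h_\lambda\}$ be
any dual. Then $|\Lambda_n|=O(n^{2s})$ and
\[ \sum_{\lambda\in\Lambda_n}\ip{g_\lambda}{h_\lambda}
=\vol\Omega_n+o(n^{2s}). \]
\end{Lemma}

\pf Let $B$ be a Bessel bound for both families. Put $\gamma=g/\norm g$ and
$\Phi(u)=|\ip{g}{\pi(u)\gamma}|^2$. Then $\Phi$ is continuous, $\Phi(0)>0$,
and $\Phi$ is integrable by (\ref{e:moyal}). Since
$|\ip{g_\lambda}{\pi(z)\gamma}|^2=\Phi(z-\lambda)$, we have
$\sum_\lambda\Phi(z-\lambda)\le B$ for all $z$. So the number of points of
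$\Lambda$ in a unit cube is uniformly bounded, and $|\Lambda_n|=O(n^{2s})$.

Let $\nu_n(u)$ count the $\lambda\in\Lambda$ for which exactly one of
$\lambda$ and $\lambda+u$ lies in $\Omega_n$. Then $\nu_n(u)=O(n^{2s})$
uniformly in $u$. For fixed $u$ we have $\nu_n(u)=O(n^{2s-1})$, because the
points counted lie within distance $\norm u$ of the boundary of $\Omega_n$.
By dominated convergence, $\int\Phi(u)\nu_n(u)\,du=o(n^{2s})$.

Put $K(\lambda,z)=\ip{g_\lambda}{\pi(z)\gamma}\ip{\pi(z)\gamma}{h_\lambda}$.
Then $\int K(\lambda,z)\,dz=\ip{g_\lambda}{h_\lambda}$ by (\ref{e:moyal}),
and $\sum_\lambda K(\lambda,z)=1$ by duality. The corresponding integral and
sum of $|K|$ are at most $B$, so Fubini's theorem applies on
$\Lambda_n\times\R^{2s}$ and on $\Lambda\times\Omega_n$, with counting measure
times Lebesgue measure. Let $E_n$ be the symmetric difference of these two
sets. By Cauchy--Schwarz and the substitution $z=\lambda+u$,
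\begin{align*}
\Big|\sum_{\lambda\in\Lambda_n}\ip{g_\lambda}{h_\lambda}-\vol\Omega_n\Big|^2
&\le\Big(\int_{E_n}|K|\Big)^2
\le\int_{E_n}|\ip{\pi(z)\gamma}{h_\lambda}|^2\int_{E_n}\Phi(z-\lambda)\\
&\le B\big(|\Lambda_n|+\vol\Omega_n\big)\int\Phi(u)\nu_n(u)\,du .
\end{align*}
The last expression is $o(n^{4s})$. \qed

\begin{Theorem}\label{t:gabor}
For $1\le k\le L$ let $\gc(g^k,\Lambda^k)$ be a frame for $L^2(\R^s)$, let
$M^k$ be an invertible matrix, and put $\Lambda^k_n=\Lambda^k\cap M^kQ_n$.
Let $a_k:\Lambda^1\to\Lambda^k$ be bijections, with $a_1$ the identity, such
that
\begin{equation}\label{e:match}
\lim_n\frac{|a_k(\Lambda_n^1)\cap\Lambda_n^k|}{|\Lambda_n^1|}
=\lim_n\frac{|\Lambda_n^k|}{|\Lambda_n^1|}=1 .
\end{equation}
Suppose that $\fc=\{g^1_{a_1(\lambda)}\oplus\cdots\oplus
g^L_{a_L(\lambda)}\}_{\lambda\in\Lambda^1}$ is a frame for
$L^2(\R^s)\oplus\cdots\oplus L^2(\R^s)$. Then, with $I_n=\Lambda^1_n$ for
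large $n$,
\[ \mu(\fc)(p)=\sum_{k=1}^L\frac1{D(\Lambda^k;p,M^k)}\le1
\qquad\mbox{for all }p\in\N^*. \]
\end{Theorem}

\pf After reindexing by $a_k$, the $k$-th inner sum in (\ref{e:split}) runs
over $a_k(\Lambda_n^1)$. Its terms are bounded, and by (\ref{e:match}) this
set differs from $\Lambda_n^k$ in $o(n^{2s})$ points. Lemma \ref{l:gabor}
therefore gives
\[ b_n(\fc)=\sum_{k=1}^L\vol(M^kQ_n)+o(n^{2s}). \]
Since $b_n(\fc)\le|\Lambda_n^1|=O(n^{2s})$, the number $|\Lambda_n^1|$ lies
between two positive multiples of $n^{2s}$ for large $n$. Divide by it, use
$|\Lambda_n^k|/|\Lambda_n^1|\to1$, and take the limit along $p$. \qed

\begin{Remark}
Theorem 9.10 of \cite{BL} has the further hypothesis that
$\norm{a_k^{-1}(\sigma)-a_k^{-1}(\sigma')}$ is bounded by a function of
$\norm{\sigma-\sigma'}$. It serves there to transfer non-expansiveness, and
Theorem \ref{t:gabor} shows that it can be dropped.

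For lattices $\Lambda^k=A_k\Z^{2s}$ with $a_k=A_kA_1^{-1}$, condition
(\ref{e:match}) holds with $M^k=A_k$, and $b_n(\fc)/|I_n|$ converges to
$\sum_k|\det A_k|$. Every frame measure function then assigns this constant to
$\fc$, and the constant is at most $1$. This is \cite[Corollary 9.11]{BL}.
\end{Remark}

\appendix
\section{Ultrafilters}

We use the following standard facts; see \cite[Chapter 3]{HS}. The sets
$\{p\in\N^*:E\in p\}$, $E\subset\N$, are a base for a compact Hausdorff
topology on $\N^*$. For a bounded real sequence $(u_n)$ and $p\in\N^*$ there
is exactly one number $c=\plim_nu_n$ such that
$\{n:|u_n-c|<\varepsilon\}\in p$ for every $\varepsilon>0$. This limit is
linear in the sequence, commutes with absolute values, and is continuous in
$p$. As $p$ ranges over $\N^*$, its values are exactly the accumulation points
of $(u_n)$.

\end{document}
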